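\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Integrable spin-particle models from gauge theories with dynamic matter}
\end{center}

\begin{abstract}
We construct and solve integrable systems in which $N$ particles of
Calogero-Sutherland type interact with $m$ moving ${\rm su}(N)$ spins.
The positions of the spins, which are fixed parameters in the models of
Blom and Langmann, become dynamical variables, and those models are
recovered when one coupling constant vanishes. The new systems describe
Yang-Mills theory on a cylinder coupled to matter which is accelerated by
the electric field and has a kinetic energy of Hunter-Saxton type. For all
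$N$ and $m$ we prove superintegrability and solve the initial value
problem in terms of matrix exponentials and one linear integral equation.
We also solve the field theory with continuously distributed matter, and
we show that our kinetic energy is the only one of peakon type which
allows for additional conservation laws quadratic in the momenta.
\end{abstract}

Gauge theories in two dimensions are a rich source of solvable problems in
mechanics. The basic example is the Calogero-Sutherland (CS) model
\cite{CS}, which governs the eigenvalues of the Wilson loop on a cylinder
in the presence of one static color charge \cite{GN}. Blom and Langmann
\cite{BL} placed $m$ static charges at arbitrary points $x_1,\ldots,x_m$
and obtained a family of explicitly solvable spin-particle models. They
later treated more general static charges \cite{BL2}. Finite dimensional
derivations and further generalizations were given in \cite{Pol,FP}.
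Reshetikhin proved superintegrability of the corresponding classical and
quantum systems for simple Lie groups \cite{Resh}, and singular strata of
spin CS phase spaces have been studied recently \cite{strat}. In these
works the field does not move the charges. A single moving charge was
considered in \cite{TQ}, but in that case there are no relative positions
on which the interactions could depend. To our knowledge, no integrable
version of the models of \cite{BL} with dynamic $x_j$ and general $m$ has
been found.

In this article we give such a version, and thereby carry out an extension
to more general matter which was suggested in \cite{BL}. We solve the new
models (Result 1), prove that they are superintegrable (Result 2), and
extend the solution to continuous matter (Result 3). The kinetic energy of
our charges is not the Newtonian one. It is of the kind familiar from
peakon dynamics, and Result 4 singles it out among all such energies. We
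only treat classical systems.

Several ingredients are known from other contexts. Peakons with abelian or
non-abelian charges appear in \cite{EP}. That the Hunter-Saxton equation
\cite{HS} and its two-component version describe motion on a sphere is due
to Lenells \cite{Len}, and potentials on this sphere, including one of
Neumann type, were considered in \cite{KMM}. The electric Casimir acts as
a force on the circumference of space in the model of \cite{AI}, which has
no charges. The relation between Neumann systems and Schr\"odinger
operators goes back to \cite{Moser,DLT}. Our main observation is that the
moving charges form a Neumann-Rosochatius system whose frequencies are
conservation laws of the gauge field.

Our models have canonical pairs $(q^\alpha,p^\alpha)$,
$\alpha=1,\ldots,N$, canonical pairs $(x_j,P_j)$, $j=1,\ldots,m$, and
traceless hermitian spins $\rho_j$ with
\begin{equation}\label{PB}
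\{\rho_j^{\alpha\beta},\rho_k^{\alpha'\beta'}\}=2\pi ig\,\delta_{jk}
\left(\delta^{\beta\alpha'}\rho_j^{\alpha\beta'}
-\delta^{\beta'\alpha}\rho_j^{\alpha'\beta}\right).
\end{equation}
The $q^\alpha$ are distinct modulo $1/g$, and
$x_1<\ldots<x_m<x_{m+1}:=x_1+2\pi$. We write
\begin{equation}
Q={\rm diag}(q^1,\ldots,q^N),\quad \ell_j=x_{j+1}-x_j,\quad
\Pi_j=P_j+\frac{1}{2\pi}\tr(Q\rho_j).
\end{equation}
Thus the $\ell_j$ are the gaps between the charges, and the $\Pi_j$ are
their minimally coupled momenta. The Hamiltonian is $H=H_0+H_M$ with
\begin{align}
H_0&=\frac12\sum_\alpha (p^\alpha)^2
+\frac12\sum_{\alpha\neq\beta}\sum_{j,k}
v_{jk}(q^\alpha-q^\beta)\rho_k^{\alpha\beta}\rho_j^{\beta\alpha}
+\frac12\sum_\alpha\sum_{j,k}c_{jk}\rho_k^{\alpha\alpha}\rho_j^{\alpha\alpha},
\label{H0}\\
H_M&=8\pi^2\kappa\sum_{j,k}c_{jk}\Pi_j\Pi_k+\pi\sum_j\frac{a_j^2}{\ell_j}.
\label{HM}
\end{align}
Here $g>0$, $\kappa\geq0$ and $a_j>0$ are arbitrary. The potentials are
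those of \cite{BL}: with $x_{jk}=x_j-x_k$,
\begin{align}
v_{jk}(r)&=\sum_{n\in\mathbb Z}\frac{e^{inx_{jk}}}{4\pi^2(n+gr)^2}
=\frac{e^{-igrx_{jk}}}{4}\left(\frac1{\sin^2\pi gr}
+\frac{ix_{jk}}{\pi}\cot\pi gr-\frac{|x_{jk}|}{\pi}\right),\label{v}\\
c_{jk}&=c(x_{jk})=\sum_{n\neq0}\frac{e^{inx_{jk}}}{4\pi^2n^2}
=\frac{x_{jk}^2}{8\pi^2}-\frac{|x_{jk}|}{4\pi}+\frac1{12}.\label{c}
\end{align}
We impose the constraints
\begin{equation}\label{con}
\sum_j\rho_j^{\alpha\alpha}=0\quad\forall\alpha,\qquad \sum_jP_j=0 .
\end{equation}
They generate symmetries of $H$, namely conjugation of all spins by a
diagonal unitary matrix and a common translation of the $x_j$. We identify
states related by these symmetries. Invariant Hamiltonians which agree on
the surface (\ref{con}) then define the same motion. For $\kappa=0$ the
$x_j$ are constant, and $(q,p,\rho)$ obey exactly the equations solved in
\cite{BL}. From now on $\kappa>0$.

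We next describe the gauge theory behind these models. Space is a circle
of length $2\pi$, $D_\mu=\partial_\mu+ig[A_\mu,\cdot\,]$, and $E=F_{01}$.
The matter has a color density $\rho$, a velocity $u$ with
$\int u\,dx=0$, and a density $\nu$ which produces pressure. The field
equations are
\begin{gather}
\partial_0A_1=E+D_1A_0,\qquad D_0E=-u\rho,\qquad D_1E=\rho,\label{YM}\\
\nu_t+(u\nu)_x=0,\qquad
u_{xt}+uu_{xx}+\tfrac12u_x^2=2\left(\mu(t)+\nu^2-\kappa\tr E^2\right),
\label{fluid}
\end{gather}
where $\mu(t)$ is fixed by the periodicity of $u$. The $x$-derivative of
the last equation contains the Lorentz force $\tr(\rho E)$. Without this
force, Eq.\ (\ref{fluid}) is the two-component Hunter-Saxton system. The
models above correspond to $A_1=Q$, $\rho=\sum_j\rho_j\delta(x-x_j)$, a
piecewise linear $u$ with $u(x_j)=\dot x_j$, and
$\nu=2\pi\sqrt\kappa\,a_j/\ell_j$ on the $j$-th gap. This picture
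motivates our choice of variables, but for point charges we will work
directly with Hamilton's equations.

We first separate the positions of the charges from the color variables.
The time-one flow of the function $-\sum_jx_j\tr(Q\rho_j)/2\pi$ leaves $q$
and $x$ fixed and maps $P_j$, $\rho_j$, $p^\alpha$ to
\begin{equation}\label{can}
\Pi_j,\qquad s_j=e^{igx_jQ}\rho_je^{-igx_jQ},\qquad
\tilde p^\alpha=p^\alpha+\frac1{2\pi}\sum_jx_j\rho_j^{\alpha\alpha}.
\end{equation}
Hence $(q,\tilde p,s,x,\Pi)$ have the same Poisson brackets as
$(q,p,\rho,x,P)$. The constraints become $\sum_js_j^{\alpha\alpha}=0$ and
$\sum_j\Pi_j=0$. We define $\Omega=e^{2\pi igQ}$ and hermitian matrices
$B_0,\ldots,B_m$ by
\begin{equation}\label{B}
B_0^{\alpha\alpha}=\tilde p^\alpha,\quad
B_0^{\alpha\beta}=\frac{\sum_js_j^{\alpha\beta}}
{e^{2\pi ig(q^\alpha-q^\beta)}-1}\ \ (\alpha\neq\beta),\quad
B_j=B_{j-1}+s_j .
\end{equation}
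They depend only on the color variables $(q,\tilde p,s)$, and on the
constraint surface they satisfy
\begin{equation}\label{per}
B_m=\Omega B_0\Omega^{-1}.
\end{equation}
Conversely, hermitian matrices $B_j$ with equal traces which obey Eq.\
(\ref{per}) come from unique $(\tilde p,s)$ on this surface.

Let $E(x)$ be the periodic function equal to $e^{-igQx}B_je^{igQx}$ for
$x_j<x<x_{j+1}$, $j=1,\ldots,m$. By Eqs.\ (\ref{B}) and (\ref{per}) it
solves Gauss' law $\partial_1E+ig[Q,E]=\sum_j\rho_j\delta(x-x_j)$.
Summation by parts shows that the mean of $E^{\alpha\alpha}$ is
$\sum_j\ell_jB_j^{\alpha\alpha}/2\pi=p^\alpha$. Gauss' law gives all other
Fourier coefficients,
\[
\int E^{\alpha\beta}e^{-inx}dx=
\frac{\sum_k\rho_k^{\alpha\beta}e^{-inx_k}}{i(n+g[q^\alpha-q^\beta])}.
\]
Parseval's identity and Eqs.\ (\ref{v}), (\ref{c}) therefore imply
\begin{equation}\label{H0B}
H_0=\frac1{4\pi}\int\tr E^2\,dx=\frac1{4\pi}\sum_{j=1}^m\ell_jh_j,
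\qquad h_j:=\tr B_j^2 .
\end{equation}

We now compute the motion of the color variables. It is useful to do this
for any Hamiltonian $\Phi=\sum_{j=1}^m\tr\varphi_j(B_j)$, where the
$\varphi_j$ are real polynomials whose coefficients may depend on time.
Set $X_j=\varphi_j'(B_j)$ and $X=\sum_jX_j$. Let $Y_{m+1}$ be the matrix
with zero diagonal for which $\Omega^{-1}Y_{m+1}\Omega-Y_{m+1}$ is the
off-diagonal part of $X$, and let $Y_j=Y_{j+1}+X_j$. Differentiating Eq.\
(\ref{B}) we find, at points of the constraint surface,
\[
d\Phi=\sum_\alpha X^{\alpha\alpha}d\tilde p^\alpha+\sum_j\tr(Y_j\,ds_j)
+2\pi ig\tr\left([Y_{m+1},B_m]\,dQ\right).
\]
Hamilton's equations are thus
\begin{equation}\label{Ham}
\dot q^\alpha=X^{\alpha\alpha},\quad \dot s_j=-2\pi ig[Y_j,s_j],\quad
\dot{\tilde p}{}^\alpha=-2\pi ig[Y_{m+1},B_m]^{\alpha\alpha}.
\end{equation}
They are equivalent to the Lax equations
\begin{equation}\label{Lax}
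\dot B_j=-2\pi ig[Y_{j+1},B_j]\quad(0\leq j\leq m),\qquad
\dot\Omega=-2\pi ig\left(Y_{m+1}\Omega-\Omega Y_1\right).
\end{equation}
Indeed, the second equation says that $\Omega^{-1}\dot\Omega$ is $2\pi ig$
times the diagonal part of $X$, and Eqs.\ (\ref{Lax}) preserve Eq.\
(\ref{per}). For $j\geq1$ we may replace $Y_{j+1}$ by $Y_j$ in the first
equation, since $[X_j,B_j]=0$. Hence $s_j=B_j-B_{j-1}$ and
$\tilde p^\alpha=B_m^{\alpha\alpha}$ obey Eq.\ (\ref{Ham}), and the two
vector fields coincide.

To integrate Eqs.\ (\ref{Lax}), let $\dot Z_j=-2\pi igY_jZ_j$ and
$Z_j(0)=1$. Then both $B_{j-1}$ and $B_j$ evolve by conjugation with
$Z_j$, and $\Omega(t)=Z_{m+1}\Omega(0)Z_1^{-1}$. The matrices
$T_j=Z_{j+1}^{-1}Z_j$ obey $\dot T_j=-2\pi ig\,\varphi_j'(B_j(0))T_j$, so
\begin{equation}\label{T}
T_j=\exp\left(-2\pi ig\int_0^t\varphi_j'(B_j(0))\,dt'\right).
\end{equation}
With $V=Z_1^{-1}$ we obtain
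\begin{equation}\label{sol}
\begin{gathered}
S:=\Omega(0)^{-1}T_m\cdots T_1=V\,\Omega(t)^{-1}\,V^{-1},\qquad
U_j:=T_{j-1}\cdots T_1V,\\
B_{j-1}(t)=U_j^{-1}B_{j-1}(0)U_j,\qquad B_j(t)=U_j^{-1}B_j(0)U_j .
\end{gathered}
\end{equation}
Diagonalizing $S$ determines $V$ up to a diagonal unitary matrix, and this
ambiguity does not affect the state.

Since $H_M$ depends only on $(x,\Pi)$, the color variables of our model
follow this flow with $\varphi_j(B)=\ell_j(t)B^2/4\pi$. In particular the
$h_j$ are conserved. The charges therefore move according to the
Hamiltonian $H_M+\sum_jh_j\ell_j/4\pi$ with constant $h_j$. So far $H_M$
could have been any function of $(x,\Pi)$. For example, Newtonian colored
particles \cite{Wong} are uniformly accelerated until two of them meet.

We now use the form (\ref{HM}) of $H_M$. As $\sum_j\Pi_j=0$, there are
unique $w_j$ with $\Pi_j=w_{j-1}-w_j$, $w_0=w_m$, and
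$\sum_{j=1}^m\ell_jw_j=0$. Parseval's identity for the step function with
values $w_j$ gives $\sum c_{jk}\Pi_j\Pi_k=\sum_j\ell_jw_j^2/2\pi$. We set
$\ell_j=2\pi r_j^2$ with $r_j>0$, and $\eta_j=4\pi r_jw_j$. Then
\[
\sum_j\Pi_jdx_j=\sum_jw_jd\ell_j=\sum_j\eta_jdr_j,\qquad
\sum_jr_j^2=1,\qquad\sum_jr_j\eta_j=0 .
\]
So $(r,\eta)$ is a point of the cotangent bundle of the unit sphere, and
\begin{equation}\label{NR}
H=\frac12\sum_{j=1}^m\left(\kappa\eta_j^2+\frac{a_j^2}{r_j^2}+h_jr_j^2\right).
\end{equation}
This is the Neumann-Rosochatius Hamiltonian \cite{Moser}. All its terms
are non-negative. Hence $\ell_j\geq\pi a_j^2/H$, the charges never meet,
and their motion exists for all times.

The equations of motion are $\dot r_j=\kappa\eta_j$ and
$\ddot r_j=(\mu-\kappa h_j)r_j+\kappa a_j^2/r_j^3$, with a Lagrange
multiplier $\mu(t)$. The singular term is removed by introducing
\[
\psi_j(t)=\frac{r_j(t)}{r_j(0)}
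\exp\left(i\sqrt\kappa\,a_j\int_0^t\frac{dt'}{r_j^2}\right).
\]
We suppress the index $j$ and use the notation
\begin{equation}\label{data}
\av f=\sum_j\frac{\ell_j(0)}{2\pi}f_j,\qquad \epsilon_j=\kappa h_j,\qquad
\omega_j=4\pi\kappa w_j(0)+\frac{2\pi i\sqrt\kappa\,a_j}{\ell_j(0)}.
\end{equation}
The multiplier is fixed by $\av{|\psi|^2}=1$, and we arrive at
\begin{equation}\label{N}
\ddot\psi=(\mu-\epsilon)\psi,\quad
\mu=\av{\epsilon|\psi|^2-|\dot\psi|^2},\quad \psi(0)=1,\quad\dot\psi(0)=\omega .
\end{equation}

We solve Eq.\ (\ref{N}) in a way which needs no genericity assumption and
also covers continuous matter. Let $\av\cdot$ be any probability average,
and let $\epsilon\geq0$ and $\omega$ be bounded functions with
$\av{\Re\omega}=0$. Then Eq.\ (\ref{N}) has a unique local solution in the
space of bounded functions. The quantity $\delta=\av{|\psi|^2}-1$ obeys
$\ddot\delta=2\mu\delta$ with zero initial data, so it vanishes. It
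follows that $\av{|\dot\psi|^2+\epsilon|\psi|^2}$ is conserved. Thus $\mu$
is bounded and the solution is global. For large complex $\lambda$ we put
\begin{equation}\label{f}
f_0=\av{\frac{|\psi|^2}{\lambda^2+\epsilon}},\quad
f_1=\av{\frac{\Re(\bar\psi\dot\psi)}{\lambda^2+\epsilon}},\quad
f_2=\av{\frac{|\dot\psi|^2}{\lambda^2+\epsilon}}-1 .
\end{equation}
Using $\av{|\psi|^2}=1$ and $\av{\Re(\bar\psi\dot\psi)}=0$ we get
\[
\dot f_0=2f_1,\qquad\dot f_1=f_2+(\mu+\lambda^2)f_0,\qquad
\dot f_2=2(\mu+\lambda^2)f_1 .
\]
Therefore $R(\lambda)=f_1^2-f_0f_2$ is conserved. We choose the branch
$\sqrt R=\lambda^{-1}+O(\lambda^{-3})$ and define
\begin{equation}\label{M}
M(\lambda,t)=\frac{f_1-\sqrt R}{f_0}.
\end{equation}
From $f_0M^2-2f_1M+f_2=0$ we obtain $\dot M+M^2=\mu+\lambda^2$. Moreover
$f_0=\lambda^{-2}+O(\lambda^{-4})$ and $f_1=O(\lambda^{-4})$, so
$M=-\lambda+O(\lambda^{-1})$ uniformly in $t$. Consequently
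$\Psi(t)=\exp\int_0^tM\,dt'$ satisfies
\begin{equation}\label{Psi}
\ddot\Psi=(\mu+\lambda^2)\Psi,\qquad
\Psi(t)=O(e^{-\lambda t})\quad\text{as }\lambda\to+\infty .
\end{equation}

The function $M(\lambda,0)$ is known explicitly, since at $t=0$ we have
$\psi=1$ and $\dot\psi=\omega$ in Eq.\ (\ref{f}). We recover the motion
from it by the Gelfand-Levitan method, in a form close to \cite{Simon}.
Integrating over a large circle, we define
\begin{equation}\label{phi}
\phi(\tau)=\oint\frac{d\lambda}{2\pi i}\,
\frac{M(\lambda,0)+\lambda}{2\lambda}\,e^{\lambda\tau},\qquad
F(\tau,\tau')=\phi(\tau+\tau')-\phi(|\tau-\tau'|).
\end{equation}
Then $\phi$ is entire of exponential type, and its Laplace transform is
$\hat\phi=(M(\lambda,0)+\lambda)/2\lambda$ for large $\lambda>0$. We use
the following standard fact (\cite{Mar}, Section 1.2). For continuous
$\mu$ there is a continuous kernel $K(t,\tau)$, $|\tau|\leq t$,
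independent of $\lambda$, such that
\begin{equation}\label{trans}
\psi_0(t)\ \mapsto\ \psi_0(t)+\int_{-t}^tK(t,\tau)\psi_0(\tau)\,d\tau
\end{equation}
maps each solution of $\ddot\psi_0=\lambda^2\psi_0$, $\lambda\in\mathbb C$,
to the solution of $\ddot\psi=(\mu+\lambda^2)\psi$ with the same initial
data.

The function $\Psi$ is the image of
$e^{-\lambda t}+\hat\phi\,(e^{\lambda t}-e^{-\lambda t})$. We set
$L(t,\tau)=K(t,\tau)-K(t,-\tau)$ and write the products of Laplace
transforms as convolutions. For fixed $t>0$ and $\lambda\to+\infty$ this
gives $\Psi(t)=\int_{-t}^t\vartheta(\tau)e^{-\lambda\tau}d\tau+O(e^{-\lambda t})$,
where
\[
\vartheta(\tau)=K(t,\tau)+\phi(t+\tau)-\int_{-t}^\tau\phi(\tau-\tau')L(t,\tau')\,d\tau' .
\]
The entire function $\int_{-t}^t\vartheta(\tau)e^{\lambda(t-\tau)}d\tau$
has exponential type, is bounded for $\Re\lambda\leq0$, and tends to zero
as $\lambda\to-\infty$. By Eq.\ (\ref{Psi}) it is also bounded on the
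positive axis. The Phragm\'en-Lindel\"of and Liouville theorems show that
it vanishes. Hence $\vartheta=0$, that is,
\begin{equation}\label{K}
K(t,\tau)=-\phi(t+\tau)+\int_{-t}^\tau\phi(\tau-\tau')L(t,\tau')\,d\tau' .
\end{equation}
We subtract the same equation with $\tau$ replaced by $-\tau$. Since $L$
is odd in $\tau$, the result is
\begin{equation}\label{GL}
L(t,\tau)+F(t,\tau)+\int_0^tL(t,\tau')F(\tau',\tau)\,d\tau'=0,
\qquad0\leq\tau\leq t .
\end{equation}
This linear equation has only one solution. To see this, regard $F$ as an
integral operator and $L$ as a Volterra operator on $L^2(0,t_0)$. Eq.\
(\ref{GL}) says that the kernel of $(1+L)(1+F)-1$ vanishes for $\tau<t$.
Thus both $1+L$ and $(1+L)(1+F)$ are invertible, and so is $1+F$, for
every $t_0$. Finally, Eq.\ (\ref{trans}) with $\lambda^2=-\epsilon$ gives
\begin{equation}\label{psi}
\psi(t)=\psi_0(t)+\int_{-t}^tK(t,\tau)\psi_0(\tau)\,d\tau,\qquad
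\psi_0(t)=\cos\sqrt\epsilon\,t+\omega\frac{\sin\sqrt\epsilon\,t}{\sqrt\epsilon}.
\end{equation}
Negative times are obtained by changing the sign of $\omega$. We have
proved

\medskip\noindent{\bf Result 1:} {\em Consider the system defined by Eqs.\
(\ref{PB})--(\ref{con}), with arbitrary initial data. Let $\psi_j(t)$ be
given by Eq.\ (\ref{psi}) with the data (\ref{data}), where $K$ is
obtained from Eqs.\ (\ref{phi}), (\ref{K}) and the unique solution of Eq.\
(\ref{GL}). Then the gaps are $\ell_j(t)=\ell_j(0)|\psi_j(t)|^2$, they
stay above $\pi a_j^2/H$, and $w_j=\Re(\dot\psi_j/\psi_j)/4\pi\kappa$. The
numbers $e^{-2\pi igq^\alpha(t)}$ are the eigenvalues of
\begin{equation}\label{S}
S(t)=e^{-2\pi igQ(0)}\,e^{-ig\theta_m(t)B_m(0)}\cdots e^{-ig\theta_1(t)B_1(0)},
\qquad\theta_j(t)=\int_0^t\ell_j\,dt' .
\end{equation}
The spins and momenta follow from Eq.\ (\ref{sol}) with
$T_j=e^{-ig\theta_jB_j(0)}$ and Eqs.\ (\ref{can}), (\ref{B}). The solution
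exists as long as the eigenvalues of $S(t)$ remain distinct.}

\medskip
The last condition is also needed for static charges \cite{BL2}. It
concerns only the coordinates $q^\alpha$, since $\ell_j(t)$ and $S(t)$ are
defined for all $t$. Note that $\theta_j$ is the spacetime area swept out
by the $j$-th gap. For $\kappa\to0$ we have $M=-\lambda$, $K=0$ and
$\theta_j=\ell_jt$, and Eq.\ (\ref{S}) becomes the solution of \cite{BL},
up to conjugation. For $m=2$ the variable $b=\ell_1/2\pi$ obeys
\[
\dot b^2=4\kappa\left[b(1-b)\bigl(2H-h_1b-h_2(1-b)\bigr)-a_1^2(1-b)-a_2^2b\right],
\]
so the gaps are in general elliptic functions of time.

We turn to the conservation laws. Where the $h_j$ are distinct, we define
\begin{equation}\label{I}
I_j=r_j^2+\sum_{k\neq j}
\frac{\kappa(r_j\eta_k-r_k\eta_j)^2+a_j^2r_k^2/r_j^2+a_k^2r_j^2/r_k^2}
{\tr B_j^2-\tr B_k^2}.
\end{equation}
They satisfy $\sum_jI_j=1$ and $\sum_jh_jI_j=2H-\sum_ja_j^2$. For fixed
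distinct $h_j$ these are the Uhlenbeck integrals of Eq.\ (\ref{NR}): they
Poisson commute, and $m-1$ of them are functionally independent
\cite{Moser}. Let $\mathcal I$ be the set of all $I_j$ and $\tr B_j^n$.
Let $\mathcal J$ consist of $\mathcal I$ and, for $j=1,\ldots,m$, the real
and imaginary parts of the traces of all words in $B_{j-1}$ and $B_j$. By
Eq.\ (\ref{sol}) these traces commute with every $\tr B_k^n$, and they
clearly commute with $(r,\eta)$. The $I_j$ depend on the color variables
only through the $h_k$. Hence $\{\mathcal I,\mathcal J\}=0$.

We now count these functions. We restrict each spin to an arbitrary
non-zero coadjoint orbit, and we also identify states related by
permutations of the particles or by shifts of a $q^\alpha$ by $1/g$ at
fixed $(\tilde p,s,x,\Pi)$. The phase space then has an open dense stratum
$\mathcal M$ which is a connected analytic symplectic manifold \cite{SL}.
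It is the product of a color part $\mathcal M_0$ and the
$2(m-1)$-dimensional space of the $(r,\eta)$.

On an open dense subset of $\mathcal M_0$, each $B_j$ has simple spectrum
and the $h_j$ are distinct. By analyticity it is enough to check each
condition at one point. The first holds for widely separated
$\tilde p^\alpha$. For the second, note that for $1\leq k<j\leq m$ the
difference $h_j-h_k$ is an affine function of the $\tilde p^\alpha$ with
coefficients $2\sum_{k<l\leq j}s_l^{\alpha\alpha}$. By the Schur-Horn
theorem \cite{HJ}, the diagonals of the matrices in a non-zero orbit fill
a neighborhood of zero among traceless vectors. Since $s_1$ does not occur
in the sum, the constraint does not force these coefficients to vanish.

Let $d$ be the generic rank of the functions $\tr B_j^n$ on
$\mathcal M_0$. We show, following the idea of \cite{Resh}, that generic
level sets of the traces of words have dimension at most $d$. Suppose that
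$(\Omega,B_j)$ and $(\Omega',B_j')$ have the same traces. By Specht's
theorem \cite{HJ} there are unitary $Z_j$ conjugating the pair
$(B_{j-1},B_j)$ to $(B'_{j-1},B'_j)$. We set $Z_{m+1}=\Omega'Z_1\Omega^{-1}$,
which conjugates $B_m$ to $B_m'$ by Eq.\ (\ref{per}). Then
$T_j=Z_{j+1}^{-1}Z_j$ commutes with $B_j$, and the two points are related
as in Eq.\ (\ref{sol}). So the level set is the image under Eq.\
(\ref{sol}) of an open subset of the torus of all such $(T_j)$. Since the
$B_j$ have simple spectrum, this torus is generated by the matrices
(\ref{T}). Multiplying the $T_j$ by these matrices moves the image point
along the flow of $\Phi$. The map thus has rank at most $d$, as claimed.

It follows that, at generic points, $\mathcal I$ has rank $d+m-1$ and
$\mathcal J$ has rank at least $\dim\mathcal M_0-d+m-1$. The sum of the
ranks cannot exceed $\dim\mathcal M$, because
$\{\mathcal I,\mathcal J\}=0$. Also $d\leq m(N-1)+1$, since all $B_j$ have
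the same trace. This gives

\medskip\noindent{\bf Result 2:} {\em For all $N\geq2$, all $m$, and all
non-zero spin orbits, the model is superintegrable: $H$ is a function of
$\mathcal I$, $\{\mathcal I,\mathcal J\}=0$, and
${\rm rank}\,\mathcal I+{\rm rank}\,\mathcal J=\dim\mathcal M$ on an open
dense set. A generic motion is confined to an isotropic manifold of
dimension ${\rm rank}\,\mathcal I\leq mN$.}

\medskip
For comparison, $\dim\mathcal M=m(N^2-N+2)$ for generic orbits.

We next solve the field equations (\ref{YM}), (\ref{fluid}) with smooth
periodic initial data. Let $\chi(t,y)$ be the flow of $u$, with
$\chi(0,y)=y$. The two equations (\ref{fluid}) combine into
\begin{equation}\label{Ric}
(\partial_t+u\partial_x)\sigma+\sigma^2=\mu-\kappa\tr E^2,\qquad
\sigma:=\tfrac12u_x+i\nu .
\end{equation}
Solving an ordinary differential equation along the flow lines, we can
impose the comoving Weyl gauge $A_0+uA_1=0$. In the coordinates $(t,y)$
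the connection is then $A_1\chi_y\,dy$ and its curvature is
$E\chi_y\,dt\wedge dy$. Therefore Eqs.\ (\ref{YM}) are equivalent to
$\rho=D_1E$ and
\begin{equation}\label{Weyl}
E(t,\chi)=E(0,y),\qquad
A_1(t,\chi)\,\chi_y=A_1(0,y)+E(0,y)\int_0^t\chi_y\,dt' .
\end{equation}
Now let $\psi(t,y)=\exp\int_0^t\sigma(t',\chi(t',y))\,dt'$. Then
$\chi_y=|\psi|^2$, and Eq.\ (\ref{Ric}) becomes Eq.\ (\ref{N}) with
\begin{equation}\label{cdata}
\av f=\int_{-\pi}^\pi f\,\frac{dy}{2\pi},\qquad
\epsilon(y)=\kappa\tr E(0,y)^2,\qquad\omega(y)=\sigma(0,y).
\end{equation}
Here $\av{|\psi|^2}=1$ holds because $\chi(t,y+2\pi)=\chi(t,y)+2\pi$.

Conversely, let $\psi$ be the global solution of Eq.\ (\ref{N}) with these
data. It is smooth in $y$ by Eq.\ (\ref{psi}). We define $\chi$ by
$\chi_y=|\psi|^2$, $\chi(0,y)=y$ and $\int\dot\chi\,\chi_y\,dy=0$. As long
as $\psi$ has no zero, $\chi(t,\cdot)$ is a diffeomorphism of the circle,
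and the steps above can be reversed. At a first zero of $\psi$ the
derivative $u_x$ becomes unbounded, since $\chi_y=\exp\int_0^tu_x\,dt'$.
Finally, the Wronskian $\Im(\bar\psi\dot\psi)=\nu(0,y)$ is constant in
time, so $\psi(t,y)$ cannot vanish where $\nu(0,y)\neq0$. We obtain

\medskip\noindent{\bf Result 3:} {\em For smooth periodic initial data, let
$\psi$ be given by Eq.\ (\ref{psi}) with the data (\ref{cdata}), and
define $\chi$ as above. The solution of Eqs.\ (\ref{YM}), (\ref{fluid}) is
unique up to gauge transformations and is given by $u(t,\chi)=\dot\chi$,
$\nu(t,\chi)=\nu(0,y)/|\psi|^2$, $A_0=-uA_1$ and Eq.\ (\ref{Weyl}). It
remains smooth exactly as long as $\psi$ has no zero. In particular it is
global if $\nu(0,\cdot)$ has no zero.}

\medskip
The function $R(\lambda)$ generates conservation laws of this field
theory. The Wilson loop is the path ordered exponential of $-ig$ times the
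integral over $y$ of the last expression in Eq.\ (\ref{Weyl}), which is
the continuum form of Eq.\ (\ref{S}).

It remains to explain our choice of kinetic energy. Suppose we replace
$H_M$ by an arbitrary smooth function of the gaps plus
\[
\mathcal T=\frac12\sum_{j,k}G(x_j-x_k)\Pi_j\Pi_k .
\]
We call $G$ a {\em peakon kernel} if it is even and $2\pi$-periodic, its
restriction to the closed interval $[0,2\pi]$ is real analytic,
$G'(0^+)<0$, and $\mathcal T$ is positive definite for $\sum_j\Pi_j=0$.
Examples are $c$ and the Camassa-Holm kernel $\cosh(\pi-|x|)$. As shown
above, the charges still form a closed system with constant $h_j$. We take
$m=3$, the first case where integrability of this system is not automatic.
Assume that it has a smooth conservation law of degree two in the momenta
whose quadratic part $\mathcal T'$ is not a constant multiple of
$\mathcal T$. The terms of highest degree give
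$\{\mathcal T,\mathcal T'\}=0$. We show that this determines $G$.

Put $\Gamma(\ell)=G(0)-G(\ell)$ and $\gamma=\Gamma'(0)>0$. Positivity
gives $\Gamma>0$ on $(0,2\pi)$. With indices modulo 3,
\[
\mathcal T=\sum_{j=1}^3\Gamma(\ell_j)(w_j-w_{j+1})(w_j-w_{j-1}),
\]
which is invariant under all permutations of the gaps. We shift the $w_j$
so that $w_3=0$ and use the canonical variables $\xi_j=\sqrt{\ell_j}$,
$\varpi_j=2\xi_jw_j$, $j=1,2$. Then
\begin{equation}\label{metric}
4\mathcal T=\frac{\Gamma(\ell_1)}{\ell_1}\varpi_1^2
+\frac{\Gamma(\ell_2)}{\ell_2}\varpi_2^2
+\frac{\Gamma(\ell_1+\ell_2)-\Gamma(\ell_1)-\Gamma(\ell_2)}{\ell_1\ell_2}\,
\xi_1\xi_2\varpi_1\varpi_2 .
\end{equation}
This is analytic and positive definite on the whole disc
$\xi_1^2+\xi_2^2<2\pi$. So the metric defined by $\mathcal T$ extends by
reflections from the octant $r_j>0$ to an analytic metric on the sphere
$S^2$ with octahedral symmetry. The equation
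$\{\mathcal T,\mathcal T'\}=0$ is the Killing equation, a linear system of
finite type. As $S^2$ is simply connected, $\mathcal T'$ extends as well.

We now use the classical method for quadratic integrals on surfaces
\cite{Kol}. We identify $S^2$ conformally with the round sphere in such a
way that the octahedral rotation group acts in the standard way. In a
conformal coordinate $z$ we write $\mathcal T=p_zp_{\bar z}/\Lambda$ and
$\mathcal T'=Ap_z^2+Wp_zp_{\bar z}+\bar Ap_{\bar z}^2$ with real $W$. Then
$\{\mathcal T,\mathcal T'\}=0$ reads
\begin{equation}\label{Kil}
\partial_{\bar z}A=0,\qquad
\partial_{\bar z}(W\Lambda)=-2A\,\partial_z\Lambda-\Lambda\,\partial_zA .
\end{equation}
Thus $A\,\partial_z^2$ is holomorphic on $S^2$, and it is non-zero by our
assumption on $\mathcal T'$. Such tensors form the spin two representation
of the rotation group, so $A$ corresponds to a non-zero traceless
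symmetric complex $3\times3$ matrix $\mathsf a$. If we average
$\mathcal T'$ over the rotations about a three-fold or four-fold axis $e$,
placed at $z=0,\infty$, only the term $A=Cz^2$ survives, with $C$
proportional to $e\cdot\mathsf ae$. This cannot vanish for all three
coordinate axes and all four space diagonals. We may therefore assume that
$A=Cz^2$ with $C\neq0$.

In the coordinate $\zeta=\log z$ the coefficient $A$ equals $C$, and Eq.\
(\ref{Kil}) implies $\Im(C\partial_\zeta^2\Lambda)=0$. The Fourier
coefficients of $\Lambda$ with respect to $\Im\zeta$ thus obey
\[
(\Im C)\,(\Lambda_n''+n^2\Lambda_n)=2in\,(\Re C)\,\Lambda_n' ,
\]
and they tend to zero as $\Re\zeta\to\pm\infty$. No non-zero solution of a
non-trivial linear equation with constant coefficients decays in both
directions. Since $\Lambda_0>0$, we get $\Im C=0$, and then $\Lambda_n=0$
for $n\neq0$. So the metric is invariant under all rotations about $e$,
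and by octahedral symmetry also about another axis. These rotations
generate ${\rm SO}(3)$, and hence the curvature is constant.

We finally linearize about the geodesic $\xi_1=0$, where $\xi_1$ is, to
first order, a constant multiple of the normal distance. To second order
in $(\xi_1,\varpi_1)$, Eq.\ (\ref{metric}) gives
$\mathcal T=\Gamma w_2^2+\frac14\gamma\varpi_1^2+\beta\xi_1\varpi_1$, with
$\Gamma=\Gamma(\ell_2)$ and $\beta=\frac12(\Gamma'-\gamma)w_2$. The Jacobi
equation is therefore
\[
\ddot\xi_1=(\dot\beta+\beta^2)\xi_1
=\mathcal T\left(\Gamma''-\frac{\Gamma'^2-\gamma^2}{4\Gamma}\right)\xi_1 .
\]
The bracket must equal a constant, $-C_1$. Multiplying this relation by
$4\Gamma$ and differentiating shows that $\Gamma\,(\Gamma''+2C_1)^2$ is
constant, and this constant is zero because $\Gamma(0)=0$. Together with
$\Gamma(2\pi)=0$ this yields $\Gamma(\ell)=C_1\ell(2\pi-\ell)$. Comparing
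with Eq.\ (\ref{c}) we conclude

\medskip\noindent{\bf Result 4:} {\em Let $G$ be a peakon kernel. Suppose
that, for some potential and some values of the $h_j$, the system of three
charges at zero total momentum has a conservation law of degree two in the
momenta whose quadratic part is not a constant multiple of $\mathcal T$.
Then $G$ is a positive multiple of $c$ plus a constant, so that
$\mathcal T$ is the kinetic term in Eq.\ (\ref{HM}).}

\medskip
This leaves open whether other kernels admit conservation laws of higher
degree. It would also be interesting to quantize our models. The $h_j$
then become Casimir operators, whose joint spectrum is known from the
static case \cite{Resh}. In view of Eq.\ (\ref{NR}) we expect the quantum
Hamiltonian to be a direct sum of Neumann-Rosochatius operators, one for
each admissible assignment of representations to the gaps.

\end{document}
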